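\documentclass[10pt,twocolumn,letterpaper]{article}
\usepackage[letterpaper,margin=0.75in,columnsep=0.25in]{geometry}
\usepackage{booktabs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\normalsize\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\normalsize\itshape}{\thesubsection.}{0.5em}{}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Neff}{N_{\mathrm{eff}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\twocolumn[{
\centering
{\Large\bfseries A cross-environment invariant for unresolved resonances in proton-proton and heavy-ion collisions\par}
\vspace{0.7em}
\vspace{0.8em}
\begin{minipage}{0.96\textwidth}\small
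\textbf{Abstract}\par\smallskip
A state hidden under a quarkonium peak can be sought by comparing collision systems. The existing mass-moment test takes the candidate's nuclear modification as an input, needs an absolute mass calibration, and assumes incoherent components of equal shape. We derive a relation with none of these requirements. The ratio of the Fourier-transformed nuclear and proton-proton mass spectra, corrected only for the relative detector resolution, has a constant Schwarzian derivative equal to half the squared splitting of the two complex poles. This holds for arbitrary widths, interference, and unequal nuclear modifications, and it gives both modification factors in closed form. For narrow components the parameters remain identifiable, up to one discrete choice, even with unknown offsets and symmetric smearings in each system. We also find the optimal statistical reach for small splittings $\Delta m$ at Gaussian resolution. The required sample grows as $\Delta m^{-2}$ for the joint search, or as $\Delta m^{-4}$ without a relative mass calibration, compared with $\Delta m^{-6}$ for a proton-proton fit with free position and width. For a five-percent component $25$~MeV below the $\Upsilon(1S)$, adding one nuclear event per ten proton-proton events reduces the required background-free sample by a factor of about $120$ when the relative calibration is exact.
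\end{minipage}
\vspace{1.1em}
}]

\section{Introduction}
Dimuon searches lose sensitivity where a candidate overlaps a quarkonium peak \cite{Haisch,LHCbDimuon}. Nuclear collisions offer access to this region, because they suppress quarkonium \cite{MatsuiSatz,Andronic} and need not suppress the candidate equally. The composition of an unresolved peak then differs among proton-proton ($pp$), proton--nucleus ($pA$), and nucleus--nucleus ($AA$) collisions.

Yang \cite{Yang} proposed this strategy and derived
\begin{equation}
R_s^{\tot}\delta_s=R_s^X\delta_{pp},
\label{eq:yang}
\end{equation}
where $R_s^{\tot}$ and $R_s^X$ are the nuclear modification factors of the whole peak and of the candidate $X$ in system $s$, and $\delta_s$ is the downward shift of the mean mass from an independently calibrated pure-quarkonium value. As Ref.~\cite{Yang} stresses, this is a test only if $R_s^X$ is known. It also assumes incoherent components of the same shape, and it is empty at equal masses. Whether nuclear data improve on a $pp$ search was left open.

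Several related methods exist. Degenerate Higgs states can be sought through rates in different channels \cite{Gunion,Grossman,David}, and mass shifts between event categories probe interference \cite{DixonLi}. Jet samples are demixed using regions where one component is pure \cite{Topics,Brewer}, which an unresolved peak does not provide in practice. Cancelling a common convolution factor between two measurements underlies blind channel identification \cite{Xu}. In statistics, two shifted copies of an unknown distribution have been identified from symmetry \cite{Bordes,Hunter,Butucea}, from serial dependence \cite{Gassiat}, and from three moments of two samples \cite{CHL,DiTraglia}. These mixture results concern incoherent translates of one shape.

Here we obtain an exact relation for two poles with arbitrary widths and interference, in which both nuclear modification factors cancel. Equation~\eqref{eq:yang} and the three-moment solution follow from its narrow-width limit at a single point. We then show what can be determined with no calibration, and we derive the optimal gain from nuclear data, including its constant factor.

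\section{Signal composition}
We follow the notation of Ref.~\cite{Yang}. A quarkonium state $\Q$ and a candidate $X$ are observed at the same collision energy and in the same kinematic bin in every system $s$. Nuclear spectra are taken per event and divided by the overlap function $\langle T_s\rangle$, so that their ratio to the $pp$ cross section is a nuclear modification factor. Backgrounds are subtracted until Sec.~\ref{sec:background}.

The two states have poles $\mu_j=m_j-i\Gamma_j/2$, with $j\in\{\Q,X\}$. These are the same in all systems, as appropriate for decays outside the medium. The intrinsic spectrum is
\begin{equation}
P_s(m)=\sum_{j,l}\frac{\rho_{jl,s}}{(m-\mu_j)(m-\mu_l^*)},
\label{eq:poles}
\end{equation}
where $\rho_s$ is any positive semidefinite Hermitian matrix. Its off-diagonal element describes interference, whose strength and phase may change with $s$. The observed signal is the convolution $F_s=g_s*P_s$. The normalized resolution function $g_s$ includes radiation and calibration offsets, and it acts equally on both components.

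Write $\tilde F(t)=\int F(m)e^{-imt}dm$. For $t\geq0$, closing the contour in the lower half plane gives
\begin{align}
\tilde P_s(t)&=c_{\Q,s}\,e^{-i\mu_{\Q}t}+c_{X,s}\,e^{-i\mu_Xt},
\label{eq:transform}\\
c_{j,s}&=-2\pi i\sum_l\frac{\rho_{jl,s}}{\mu_j-\mu_l^*}.
\nonumber
\end{align}
Interference thus changes the two coefficients but adds no third exponential. We take the coefficients to be nonzero and define
\begin{equation}
r_s=\frac{c_{X,s}}{c_{\Q,s}},\quad
R_s^j=\frac{c_{j,s}}{c_{j,pp}},\quad
\Delta\mu=\mu_{\Q}-\mu_X.
\label{eq:definitions}
\end{equation}
Without interference, $c_{j,s}=2\pi\rho_{jj,s}/\Gamma_j$ is the yield of $j$. Then $R_s^j$ is its usual modification factor and $f_s=r_s/(1+r_s)$ is the fraction of $X$. With interference, $R_s^j$ is a complex ratio of pole residues.

By the \emph{narrow case} we mean incoherent components of negligible width. There $\Delta\mu$ equals $\Delta m=m_{\Q}-m_X$, and Eq.~\eqref{eq:transform} holds for both signs of $t$. Since a common intrinsic profile can be included in $g_s$, this is the model of Ref.~\cite{Yang}, with $\delta_s=f_s\Delta m$.

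\section{Pole splitting and nuclear modification}
\subsection{The invariant}
Let $E_s(t)=\tilde g_s(t)/\tilde g_{pp}(t)$ be the relative resolution of the two systems. It equals one for identical detector conditions, whatever the common tails and mass offset may be. We take $E_s$ as known until Sec.~\ref{sec:uncalibrated}, and leave $g_{pp}$ arbitrary. Define
\begin{equation}
\R_s(t)=\frac{\tilde F_s(t)}{E_s(t)\,\tilde F_{pp}(t)},
\qquad \R_s(0)=R_s^{\tot}.
\label{eq:ratio}
\end{equation}
All these transforms are continuous and nonzero at the origin, so $\R_s$ exists on an interval $0\leq t<t_0$. The resolution functions cancel, and Eq.~\eqref{eq:transform} gives
\begin{equation}
\R_s(t)=\frac{R_s^{\Q}+r_{pp}R_s^Xz}{1+r_{pp}z},
\qquad z=e^{i\Delta\mu\,t}.
\label{eq:mobius}
\end{equation}
A single state gives a constant $\R_s$, however it is suppressed. Two states give a nonconstant $\R_s$ exactly when $\Delta\mu\neq0$ and $R_s^X\neq R_s^{\Q}$, which we assume from now on.

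Put $u=r_{pp}z/(1+r_{pp}z)$. With primes denoting $d/dt$,
\[
\R_s=R_s^{\Q}+(R_s^X-R_s^{\Q})u,\quad
u'=i\Delta\mu\,u(1-u).
\]
Hence $\R_s'\neq0$, and
\begin{equation}
W\equiv\frac{\R_s''}{\R_s'}=i\Delta\mu\,(1-2u).
\label{eq:W}
\end{equation}
Both modification factors have cancelled, so $W(t)$ is the same for every nuclear system and centrality class. The remaining dependence on $r_{pp}$ cancels in
\[
2W'-W^2=\Delta\mu^2\left[4u(1-u)+(1-2u)^2\right]=\Delta\mu^2.
\]
In terms of the measured ratio, for all $0\leq t<t_0$,
\begin{equation}
\boxed{\;2\,\frac{\R_s'''}{\R_s'}-3\left(\frac{\R_s''}{\R_s'}\right)^{2}
=(\mu_{\Q}-\mu_X)^2\;}
\label{eq:invariant}
\end{equation}
with one-sided derivatives at $t=0$. The left side is twice the Schwarzian derivative, the classical invariant of fractional linear maps \cite{Schwarzian}. It applies because production, nuclear suppression, and interference enter Eq.~\eqref{eq:mobius} only as coefficients of such a map.

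Equation~\eqref{eq:invariant} is a test with no production or nuclear input: its left side must be independent of $t$, of the collision system, and of the kinematic bin. Two spectra are enough to falsify the candidate hypothesis. The test survives exact mass degeneracy if the widths differ, since the constant is then $-(\Gamma_X-\Gamma_{\Q})^2/4$.

Solving Eq.~\eqref{eq:W} for $u$ gives the other parameters,
\begin{equation}
\begin{aligned}
r_{pp}&=e^{-i\Delta\mu\,t}\,\frac{i\Delta\mu-W}{i\Delta\mu+W},\\
R_s^X&=\R_s-\frac{2\R_s'}{W-i\Delta\mu},\\
R_s^{\Q}&=\R_s-\frac{2\R_s'}{W+i\Delta\mu}.
\end{aligned}
\label{eq:inverse}
\end{equation}
Reversing the sign of $\Delta\mu$ only exchanges the names of the components, and the condition $|r_{pp}|<1$ fixes it. The candidate's nuclear modification is therefore an output of the comparison.

The invariant also characterizes the functional form. Suppose its left side is a constant $D^2\neq0$. Differentiation shows that $y=(\R_s')^{-1/2}$ and $y\R_s$ both solve $Y''=-D^2Y/4$. Both are combinations of $e^{\pm iDt/2}$, so their ratio $\R_s$ is a fractional linear function of $e^{iDt}$.

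Derivatives of data can be avoided. Equation~\eqref{eq:mobius} implies
\[
\R_s(t_1)-\R_s(t_2)=
\frac{r_{pp}(R_s^X-R_s^{\Q})(z_1-z_2)}{(1+r_{pp}z_1)(1+r_{pp}z_2)}.
\]
Take four values $\R^{(k)}=\R_s(t+kh)$, $k=0,\dots,3$, with $q=e^{i\Delta\mu h}\neq1$. Their cross ratio reduces to $(1+q)^2/q$, that is,
\begin{equation}
\frac{(\R^{(0)}-\R^{(2)})(\R^{(1)}-\R^{(3)})}
{(\R^{(0)}-\R^{(1)})(\R^{(2)}-\R^{(3)})}
=4\cos^2\frac{\Delta\mu\,h}{2}.
\label{eq:cross}
\end{equation}
Only the bounded event weights $e^{-imt}$ enter. No moment of the spectrum has to exist, so Breit--Wigner and power-law tails are allowed.

\subsection{Mass moments and finite windows}
Consider the narrow case with finite third moments. Let $\kappa_n$ be the cumulants of a normalized spectrum, and define
\[
d_n=\kappa_n[F_s]-\kappa_n[F_{pp}]-\big(\kappa_n[g_s]-\kappa_n[g_{pp}]\big).
\]
For $E_s=1$, the quantities $d_1,d_2,d_3$ are the observed changes in mean, variance, and third central moment. Cumulants add under convolution, so
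\begin{equation}
d_n=(-\Delta m)^n\,[\,b_n(f_s)-b_n(f_{pp})\,],
\label{eq:dn}
\end{equation}
where $b_1=f$, $b_2=f(1-f)$, and $b_3=f(1-f)(1-2f)$.

The $n$th derivative of $\ln\R_s$ at zero is $(-i)^nd_n$. Evaluating Eqs.~\eqref{eq:invariant} and \eqref{eq:inverse} there gives
\begin{equation}
\begin{aligned}
\Delta m^2&=d_1^2+3(d_2/d_1)^2-2d_3/d_1,\\
\delta_{pp}&=\tfrac12(\Delta m+d_2/d_1+d_1),\\
\delta_s&=\tfrac12(\Delta m+d_2/d_1-d_1),\\
R_s^X&=R_s^{\tot}\frac{\delta_s}{\delta_{pp}},\quad
R_s^{\Q}=R_s^{\tot}\frac{\Delta m-\delta_s}{\Delta m-\delta_{pp}}.
\end{aligned}
\label{eq:moments}
\end{equation}
This contains Eq.~\eqref{eq:yang}, with both shifts now obtained without a pure-quarkonium reference. Algebraically, this special case is the three-moment solution known for a misclassified binary variable \cite{CHL,DiTraglia}.

For given $d_1\neq0$ and $d_2$, the fractions $\delta_{pp}/\Delta m$ and $\delta_s/\Delta m$ lie between zero and one exactly when
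\begin{equation}
|\Delta m|>|d_1|+|d_2/d_1|.
\label{eq:bound}
\end{equation}
Every such splitting reproduces $R_s^{\tot}$, $d_1$, and $d_2$, each with a different $R_s^X$. The third moment is therefore necessary.

If $g_s=g_{pp}$, the narrow case also has a local form. Clearing denominators in Eq.~\eqref{eq:mobius} gives an identity for all real $t$, whose inverse transform is
\begin{multline}
F_s(m)+r_{pp}F_s(m+\Delta m)\\
=R_s^{\Q}F_{pp}(m)+r_{pp}R_s^XF_{pp}(m+\Delta m).
\label{eq:local}
\end{multline}
This is the cross relation of Ref.~\cite{Xu} applied to mass spectra. It holds point by point, so it can be tested inside a finite window without extrapolating the tails.

\subsection{Uncalibrated resolution functions}
\label{sec:uncalibrated}
If the $g_s$ were unrelated, each could absorb its own spectrum and nothing could be learned. Suppose only that
\begin{equation}
\tilde g_s(t)=\tilde g(t)\,\tilde h_s(t)\,e^{\psi_s(t)},
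\label{eq:class}
\end{equation}
with every factor unknown. Here $g$ is any distribution common to both systems, $h_s$ is any symmetric smearing, and $\psi_s$ is an entire function. The last factor covers an offset $\xi_s$ and a Poisson number of occupancy-induced mass errors. For mean number $\nu_s$ and an error distribution $k_s$ of bounded support and any asymmetry, $\psi_s=-i\xi_st+\nu_s(\tilde k_s-1)$.

Take the narrow case with $X$ the smaller component in both systems, so that $0<r_{pp},r_s<1$ and $r_s\neq r_{pp}$. Near $t=0$, form
\begin{align}
U(t)&=\frac{\tilde F_s(t)\,\tilde F_{pp}(-t)}{\tilde F_s(-t)\,\tilde F_{pp}(t)}
\nonumber\\
&=e^{\chi(t)}\,\frac{(1+r_sz)(z+r_{pp})}{(z+r_s)(1+r_{pp}z)}.
\label{eq:phase}
\end{align}
The factor $\tilde g$ cancels between systems, each $\tilde h_s$ cancels between $t$ and $-t$, and the $\psi_s$ combine into an entire function $\chi$. The measured $U$ thus has a unique meromorphic continuation, and every model of the form \eqref{eq:class} that fits the data must reproduce its zeros. This argument combines the use of symmetry in Ref.~\cite{Butucea} with that of complex zeros in Ref.~\cite{Gassiat}.

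The numbers $r_s$, $r_{pp}$, $1/r_s$, and $1/r_{pp}$ are distinct, so no factors cancel in Eq.~\eqref{eq:phase}. The zeros are
\begin{equation}
\Delta m\,t=
\begin{cases}(2k+1)\pi+i\ln r_s,\\[2pt](2k+1)\pi-i\ln r_{pp},\end{cases}
\quad k\in\mathbb Z.
\label{eq:zeros}
\end{equation}
A single state gives $U=e^{\chi}$, which has no zeros. No detector effect in the class \eqref{eq:class} can therefore imitate both spectra exactly.

The zeros form one row above and one row below the real axis. Their smallest absolute real part is $\pi/|\Delta m|$, and the distances of the rows from the axis then give the two yield ratios. The only ambiguity is
\[
(\Delta m,r_{pp},r_s)\longleftrightarrow(-\Delta m,r_s,r_{pp}).
\]
It is removed by stating which component is less suppressed. The fractions, the splitting, and $R_s^X=R_s^{\tot}f_s/f_{pp}$ are then unique with no mass calibration.

If the $h_s$ are Gaussian, they can be included in $\psi_s$, and widths and interference may be restored. The ratio $\tilde F_s/\tilde F_{pp}$ for small $t>0$ then continues to a meromorphic function with zeros at $z=-1/r_s$ and poles at $z=-1/r_{pp}$. Each set has spacing $2\pi/\Delta\mu$ in $t$. They fix $\Delta\mu$, $r_s$, and $r_{pp}$ up to the exchange of names.

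These are uniqueness statements for exact spectra. The statistical cost of missing calibration is determined next.

\section{Statistical gain from nuclear data}
\label{sec:gain}
Consider the narrow case with $N_{pp}$ and $N_s$ independent signal events. We condition on these totals, since a free $R_s^{\Q}$ can account for their ratio. Let the true resolution be Gaussian with width $\sigma_m$ in both systems. The analysis does not assume this shape. It must reject a single state with an unknown resolution function, under one of three hypotheses:
\begin{itemize}
\item[$H_1$:] $g_s$ and $g_{pp}$ are equal;
\item[$H_2$:] they differ by an unknown offset;
\item[$H_3$:] they differ by an unknown offset and an unknown Gaussian broadening of either one.
\end{itemize}
For regularity, their densities and eighth central moments in units of $\sigma_m$ are bounded by fixed constants larger than the Gaussian values.

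For $H_n$, let $a=\Delta m/\sigma_m\to0$ with the fractions, $N_s/N_{pp}$, and $N_sa^{2n}$ fixed. A test is \emph{valid} at level $\alpha$ if its limiting false-positive probability is at most $\alpha$ along every sequence of models in $H_n$. It has \emph{reach} $Z$ if its power tends to $\Phi(Z-z_\alpha)$, where $\Phi$ is the normal distribution function and $\Phi(z_\alpha)=1-\alpha$. Thus $Z$ is the median significance.

We show that the largest reach of any valid test is
\begin{equation}
Z_n^2=\frac{\Neff\,d_n^2}{n!\,\sigma_m^{2n}},
\qquad \Neff=\frac{N_sN_{pp}}{N_s+N_{pp}},
\label{eq:reach}
\end{equation}
with $d_n$ given by Eq.~\eqref{eq:dn}. We set $\sigma_m=1$ in the derivation.

\subsection{A test attaining the reach}
Let $\hat d_n$ be the difference between the $n$th sample cumulants of the two spectra. Its population value is zero under $H_n$. Let $x$ be the mass measured from its population mean. Up to terms negligible relative to $N^{-1/2}$, the first three sample cumulants fluctuate as the sample averages of
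\[
x,\qquad x^2,\qquad x^3-3\kappa_2x.
\]
The density bound keeps the variances of these monic polynomials away from zero. The moment bound supplies Lyapunov's condition and makes their estimated variances consistent. Hence $\hat d_n$ divided by its estimated error is asymptotically standard normal throughout $H_n$.

Under the signal hypothesis the three variances tend to $1$, $2$, and $6$. Then $\hat d_n$ is asymptotically normal with mean $d_n$ and variance $n!/\Neff$, and the one-sided test attains Eq.~\eqref{eq:reach}. It uses no candidate parameter except the sign of $d_n$.

\subsection{Optimality}
We construct a single-state model that no test can reject with greater power. The method is moment matching, as used for Gaussian mixtures \cite{WuYang}. By continuity there is an $f_*$ between $f_{pp}$ and $f_s$ with
\[
b_n(f_*)=\frac{N_sb_n(f_s)+N_{pp}b_n(f_{pp})}{N_s+N_{pp}}.
\]
Assign to a single state the resolution function consisting of two unit Gaussians, with weight $1-f_*$ at $0$ and weight $f_*$ at $-a$. Now adjust it in each system, where the true fraction is $f$. For $n\geq2$, shift it by $-a(f-f_*)$. For $n=3$, also change the Gaussian variance to $1+a^2[b_2(f)-b_2(f_*)]$. For small $a$ this model belongs to $H_n$.

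In each system, the signal and this model have equal cumulants below order $n$. Their $n$th cumulants differ by $(-a)^n\epsilon$, with $\epsilon=b_n(f)-b_n(f_*)$, and higher cumulants contribute at $O(a^{n+1})$. Inverting the Fourier transforms order by order in $a$ gives the log-likelihood ratio of one event at $x=m-m_{\Q}$,
\begin{equation}
\ell(x)=\frac{(-a)^n\epsilon}{n!}\,\mathrm{He}_n(x)+O(a^{n+1}).
\label{eq:llr}
\end{equation}
Here $\mathrm{He}_n$ is the Hermite polynomial with Gaussian mean square $n!$.

To control the remainder, note that each log density is a quadratic in $x$ plus a term $\ln(1-p+pe^{v})$. Here $p$ is $f$ or $f_*$, $v$ is linear in $x$, and all coefficients are smooth in $a$. Every $v$ derivative of this term is bounded. By Taylor's theorem, the remainder in Eq.~\eqref{eq:llr} is at most $|a|^{n+1}$ times a fixed polynomial in $|x|$, and $|\ell|\leq C|a|(1+x^2)$. Averages in the single-state model therefore satisfy $\langle|\ell|^3e^{|\ell|}\rangle_0=O(|a|^{3n})$.

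Expanding the identity $\langle e^\ell\rangle_0=1$ and the signal average $\langle\ell e^\ell\rangle_0$ shows that $\ell$ has mean $\mp\frac12\langle\ell^2\rangle_0$ and variance $\langle\ell^2\rangle_0$ under the two hypotheses, up to $O(|a|^{3n})$. The choice of $f_*$ gives
\[
\frac{a^{2n}}{n!}\left(N_s\epsilon_s^2+N_{pp}\epsilon_{pp}^2\right)=Z_n^2.
\]
By Lyapunov's theorem, the total log-likelihood ratio is asymptotically normal with mean $\mp Z_n^2/2$ and variance $Z_n^2$. The Neyman--Pearson lemma then limits the power of every valid test to $\Phi(Z_n-z_\alpha)$. This proves Eq.~\eqref{eq:reach}.

A common radiative tail, an independent background, and a mass window are operations that can be applied to the ideal data without knowing which hypothesis holds. They cannot make the two models easier to distinguish, so Eq.~\eqref{eq:reach} remains an upper bound in their presence.

\subsection{Comparison with proton-proton data alone}
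With an unknown resolution function, one mass spectrum has zero reach, since $g_{pp}$ can equal the whole mixture. We therefore grant the $pp$ analysis more than the joint one: it knows that the shape is exactly Gaussian. Only the position and width are free, as they are in $\Upsilon$ yield fits \cite{CMSpp}.

The preceding construction with one sample, $n=3$, and $f_*=0$ is a single Gaussian. It bounds the reach by
\begin{equation}
Z_{pp}^2=\frac{N_{pp}}{6}\,b_3(f_{pp})^2\left(\frac{\Delta m}{\sigma_m}\right)^{6},
\label{eq:pp}
\end{equation}
and the third sample cumulant attains this bound. The sixth power is the familiar behavior of a Gaussian mixture with unknown variance \cite{ChenChen}.

Let $G=Z_1^2/Z_{pp}^2$. This is the factor by which the joint search reduces the $pp$ sample needed for a given reach, at fixed $N_s/N_{pp}$. Using
\[
f_s-f_{pp}=f_{pp}(1-f_{pp})\,\frac{R_s^X-R_s^{\Q}}{R_s^{\tot}},
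\]
we obtain, for $f_{pp}\neq1/2$,
\begin{equation}
G=\frac{6N_s}{N_s+N_{pp}}
\left[\frac{R_s^X-R_s^{\Q}}{(1-2f_{pp})R_s^{\tot}}\right]^2
\left(\frac{\sigma_m}{\Delta m}\right)^{4}.
\label{eq:gain}
\end{equation}
The gain grows without bound as the peaks merge. With an unknown relative offset it still grows as $(\sigma_m/\Delta m)^2$, provided $d_2\neq0$. If the relative width is also unknown, no growing gain is possible.

\section{Quarkonium illustration}
We use the fraction, splitting, resolution, and nuclear factors of the $\Upsilon(1S)$ example in Ref.~\cite{Yang}, with a Gaussian resolution function and $E_s=1$. Table~\ref{tab:example} lists them with the derived quantities. Event counts are evaluated at leading order in $a$, which here is $0.36$.

\begin{table}[t]
\centering
\caption{Inputs from Ref.~\cite{Yang}, cumulant changes from Eq.~\eqref{eq:dn}, and background-free samples giving $Z=5$ in Eqs.~\eqref{eq:reach} and \eqref{eq:pp}.}
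\label{tab:example}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Quantity & Value\\
\midrule
$\Delta m$; $\sigma_m$ & $25$~MeV; $70$~MeV\\
$f_{pp}$; $R_{AA}^{\Q}$; $R_{AA}^X$ & $0.05$; $0.35$; $1$\\
$R_{AA}^{\tot}$; $f_{AA}$ & $0.3825$; $0.1307$\\
\midrule
$d_1$ & $-2.018$~MeV\\
$d_2$ & $41.33$~MeV$^2$\\
$d_3$ & $-643.3$~MeV$^3$\\
\midrule
$\Neff$, common resolution & $3.0\times10^4$\\
$\Neff$, free relative offset & $7.0\times10^5$\\
$\Neff$, free offset and width & $4.3\times10^7$\\
$N_{pp}$, $pp$ data alone & $4.0\times10^7$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Recovery of the candidate parameters}
The cumulant changes give $d_2/d_1=-20.482$~MeV and $d_3/d_1=318.81$~MeV$^2$. Equation~\eqref{eq:moments} returns $\Delta m=25.0$~MeV, $\delta_{pp}=1.25$~MeV, and $\delta_{AA}=3.27$~MeV. It then gives $R_{AA}^X=1.00$ and $R_{AA}^{\Q}=0.35$, using only $R_{AA}^{\tot}$ and differences between the two spectra.

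At this splitting, full reconstruction costs far more than detection. Propagating the dominant error, that of $d_3$, gives
\[
\sigma(f_{pp})\simeq\frac{1-2f_{pp}}{2|f_s-f_{pp}|\,|a|^3}\sqrt{\frac{6}{\Neff}}
\simeq\frac{300}{\sqrt{\Neff}}.
\]
A growing sample would first establish $d_1\neq0$, then the bound $|\Delta m|>22.5$~MeV from Eq.~\eqref{eq:bound}, and only much later the separate fractions.

\subsection{Reach with background and calibration errors}
\label{sec:background}
For $N_{pp}=10N_{AA}$, Eq.~\eqref{eq:gain} gives $G\simeq120$. Without background, a reach of five needs $3.3\times10^4$ nuclear and $3.3\times10^5$ $pp$ signal events.

Now let $x=(m-m_{\Q})/\sigma_m$, and add in $|x|<4$ a Poisson background of density $N_s(\lambda_s+\lambda_s'x)$, with unknown coefficients in each system. Define the weights
\[
(w,w_0)=\begin{cases}(x,\;1),&|x|<2,\\(-x/7,\;-1),&2<|x|<4.\end{cases}
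\]
Both integrate to zero against $1$ and $x$, so the background drops out of their expected sums over events. Under $H_1$, the ratio $\sum w/\sum w_0$ thus estimates the same number in both systems, whatever the peak shape.

Let $\varphi$ be the unit Gaussian. The relevant integrals are $\int xw\varphi=0.701$, $\int w^2\varphi=0.744$, and $\int w^2=128/21$. At leading order, $\sum w$ has mean $-0.701N_sf_sa$ and variance $N_s(0.744+6.10\lambda_s)$. Fluctuations of $\sum w_0$ enter at higher order in $a$. With a Gaussian uncertainty $\tau$ on the relative offset, the difference of the two ratios has significance
\begin{equation}
\begin{aligned}
Z&=\frac{|d_1|}{\sqrt{e_{pp}^2+e_{AA}^2+\tau^2}},\\
e_s^2&=\frac{\sigma_m^2}{N_s}\,(1.51+12.4\lambda_s).
\end{aligned}
\label{eq:background}
\end{equation}

Take $\lambda_{pp}=0.075$, the level under the peak in the example of Ref.~\cite{Yang}. Assume $\lambda_{AA}=0.4$, a background as high as the signal maximum. For $N_{AA}=2\times10^5$ and $N_{pp}=2\times10^6$, the statistical error is $0.41$~MeV. Then $Z=5.0$ for $\tau=0$ and $Z=4.0$ for $\tau=0.3$~MeV. For the same $pp$ sample alone, Eq.~\eqref{eq:pp} gives $Z_{pp}=1.1$ even with no background.

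\section{Discussion}
The gain arises because the comparison replaces an absolute calibration with a relative one. In the example, the single Gaussian behind Eq.~\eqref{eq:pp} is displaced by $1.25$~MeV and widened by $0.3\%$. The $pp$ bound applies whenever the absolute uncertainties allow both changes. An experiment that excludes them can do better with $pp$ data alone. The bound also concerns the mass spectrum in one bin, and does not cover decay angles or comparisons between momentum bins.

The calibration requirements differ from those of Ref.~\cite{Yang}. Equation~\eqref{eq:yang} needs the absolute mean of each $g_s$. Equation~\eqref{eq:invariant} needs their ratio $E_s$, and Eq.~\eqref{eq:moments} needs three relative cumulants. The value $\tau=0.3$~MeV is $3\times10^{-5}$ of the $\Upsilon$ mass, and we have not shown that an experiment can reach it. The optimal reach has been derived only for narrow components and small splittings.

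All the relations assume that one resolution function smears both components. Different momentum spectra or polarizations can violate this in a wide bin, so the comparison should be made at matched muon kinematics. Neighboring peaks must be subtracted or excluded by a window. The $\Upsilon$ samples now available in light-ion collisions \cite{CMSlight,LHCblight} supply further systems, which must share the function $W(t)$ when compared at the same energy. A constant invariant would indicate a second pole, but would not by itself establish an origin beyond the Standard Model.

\section{Conclusions}
For two unresolved poles, changing the collision system changes only the coefficients of a fractional linear map. Its invariant, Eq.~\eqref{eq:invariant}, equals the squared pole splitting for any production rates, widths, and interference, provided the nuclear modifications differ. It tests a candidate with no model of its nuclear interactions, and Eq.~\eqref{eq:inverse} determines both modification factors. For narrow components, identification persists under the uncalibrated detector effects of Eq.~\eqref{eq:class}.

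Equations~\eqref{eq:reach} and \eqref{eq:gain} give the statistical value of the nuclear sample in the merged-peak limit. Relative to a $pp$ fit with free position and width, it lowers the required event count by four powers of $\sigma_m/\Delta m$ with a common resolution, by two with a free relative offset, and by none if the relative width is also free. No valid test improves on these rates or their constants.

\section*{Statements and declarations}
\noindent\textbf{Data availability.} No data, simulations, or code were used. All numerical values are evaluations of the formulas in the text.

\end{document}
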